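\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\def \mes {{\rm mes}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf Numbers badly approximable in all integer bases at once}
\end{Large}
\vskip+1.5cm

\begin{small}
\centerline{\bf Abstract.}
We answer a question of Bugeaud by finding real numbers $\xi$ with
$$
\|b^n\xi\|>b^{-6}\qquad\text{for all integers } b\ge 2,\ n\ge 0 .
$$
If a constant factor is allowed, then $6$ can be replaced by every exponent greater than $1$, and by no exponent less than $1$. We also compute the Hausdorff dimension of the corresponding sets to first order in the constant factor.
\end{small}

\vskip+1.5cm

{\bf 1.} Let $\|x\|$ be the distance from $x$ to $\mathbb{Z}$. For almost every $\xi$ the sequence $(b^n\xi)_{n\ge0}$ is dense modulo one for each integer $b\ge2$. Nevertheless, Schmidt \cite{S} showed that the numbers $\xi$ with
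$$
\inf_{n\ge 0}\|b^n\xi\|>0\qquad\text{for every } b\ge 2
$$
form a set of full Hausdorff dimension. How fast must these infima decrease as $b$ grows?

Akhunzhanov \cite{A} and Bugeaud \cite{B1} constructed numbers for which they are at least $\exp(-Cb\log^2 b)$. Bugeaud's numbers are also badly approximable, that is, $\inf_{q\ge1} q\|q\xi\|>0$. Bugeaud asked (see \cite[Chapter 10]{B2}) whether there are $\xi$ and $c$ such that $\|b^n\xi\|>b^{-c}$ for all $b\ge2$ and $n\ge0$. The answer is yes.

\medskip
{\bf Theorem 1.}\,\,\,{\it There are badly approximable numbers $\xi$ such that
$$
\|b^n\xi\|>b^{-6}\qquad\text{for all } b\ge 2,\ n\ge 0 .
$$
They form a set of Hausdorff dimension greater than $4/5$.}
\medskip

The fractional part of such a number does not contain six consecutive zeros in any base. To find the true exponent we allow a constant factor. Put
$$
E(c,\kappa)=\{\xi\in[0,1]:\ \|b^n\xi\|\ge\kappa b^{-c}\ \text{ for all } b\ge2,\ n\ge0\},
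\qquad E(c)=\bigcup_{\kappa>0}E(c,\kappa).
$$
Let $\mathcal B$ be the set of integers $b\ge2$ that are not perfect powers. We write $\dim$ for Hausdorff dimension and $\log$ for the natural logarithm.

\medskip
{\bf Theorem 2.}\,\,\,{\it Let $c>1$. As $\kappa\to0$,
$$
\dim E(c,\kappa)=1-A(c)\kappa+o(\kappa),\qquad
A(c)=2\sum_{b\in\mathcal B}\frac{1-1/b}{b^{c}\log b}.
$$
The same formula holds for the set of badly approximable numbers in $E(c,\kappa)$.}

\medskip
{\bf Theorem 3.}\,\,\,{\it The set $E(c)$ is empty for $c<1$, has dimension $0$ for $c=1$, and has dimension $1$ for $c>1$.}
\medskip

So the critical exponent is $1$. We do not decide whether $E(1)$ is empty, and the number $6$ in Theorem 1 has not been optimized.

Our lower bounds rest on the one-sided local lemma of Peres and Schlag \cite{PS}. They treat finite unions of lacunary sequences. Here there are infinitely many sequences, and each is examined at its own depth, as forbidden words of different lengths are in Miller's criterion \cite{M}. Dimension bounds were obtained from the Peres--Schlag method in \cite{BM}. The potential games of Broderick, Fishman and Simmons \cite{BFS} have a closely related countable intersection property, which gives another approach to the existence statements.

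For a single base, first-order formulas like that of Theorem 2 are known from the theory of maps with small holes (see \cite{FP}). Theorem 2 says that to first order the losses of dimension caused by all the bases add up. The case $c=1$ of Theorem 3 uses a theorem of Corso and Shmerkin \cite{CS}, stated in Section 6. All the other proofs are self-contained.

\medskip
{\bf 2.}\,\,\, We begin with a general lemma. A {\it cell of level $k\ge0$} is a closed interval $[a2^{-k},(a+1)2^{-k}]\subset[0,1]$ with $a\in\mathbb{Z}$. Let $1\le d\le k$. A {\it dangerous set of level $k$, depth $d$ and density $p$} is a union $D$ of cells of level $k$ such that
$$
\mes(D\cap Q)\le p\,\mes Q\qquad\text{for every cell } Q \text{ of level } k-d .
$$
Suppose that a countable family of dangerous sets is given, with parameters $k(D)$, $d(D)$, $p(D)$. Put $S_0=[0,1]$. Let $S_k$ be the union of those cells of level $k$ in $S_{k-1}$ which are not contained in any dangerous set of level $k$. Put $S=\bigcap_k S_k$.

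\medskip
{\bf Lemma 1.}\,\,\,{\it Let $0<\sigma<1$ and
$$
x_k=\sum_{D:\,k(D)=k}p(D)\,2^{\sigma(d(D)-1)}.
$$
Suppose that $\sup_k x_k<1-2^{-\sigma}$. Then the badly approximable numbers in $S$ form a set of dimension at least $1-\gamma$, where
$$
\gamma=\limsup_{K\to\infty}\frac1K\sum_{k=1}^K\log_2\frac1{1-x_k}.
$$}

Proof. Note that $\gamma<\sigma<1$. We first prove that $\dim S\ge1-\gamma$. Fix $0<s<1-\gamma$ and choose $C$ such that
\begin{equation}
\prod_{j=1}^k(1-x_j)\ge C^{-1}2^{-(1-s)k}\qquad\text{for all } k. \label{prod}
\end{equation}
Suppose that the compact set $S$ has zero $s$-dimensional Hausdorff measure. Then it has a finite cover by open intervals $U$ with $\sum(\mes U)^s$ as small as we wish. Cover each $U\cap[0,1]$ by at most two cells of length at most $2\,\mes U$, and call these cells {\it extra}. Let $e_k$ be the number of extra cells of level $k$, and put $y_k=2Ce_k2^{-sk}$. We choose the cover so that $e_0=0$ and
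\begin{equation}
\sum_k y_k\le\frac12,\qquad (1-x_k)(1-y_k)\ge2^{-\sigma}\quad\text{for all } k. \label{y}
\end{equation}

Repeat the construction of the sets $S_k$, now deleting at step $k$ the extra cells of level $k$ as well. We obtain nested sets $S_k'\subset S_k$ of measures $m_k$, with $m_0=1$. We claim that
\begin{equation}
m_k\ge(1-x_k)(1-y_k)\,m_{k-1}\qquad(k\ge1). \label{ind}
\end{equation}
Assume this for all indices less than $k$. By (\ref{y}) we have $m_{k-d}\le2^{\sigma(d-1)}m_{k-1}$ for $1\le d\le k$. The set $S'_{k-d}$ is a union of cells of level $k-d$. Hence a dangerous set $D$ of level $k$, depth $d$ and density $p$ satisfies
$$
\mes(D\cap S'_{k-1})\le\mes(D\cap S'_{k-d})\le p\,m_{k-d}\le p\,2^{\sigma(d-1)}m_{k-1}.
$$
So at step $k$ the dangerous sets remove measure at most $x_km_{k-1}$. Next, the inductive assumption, (\ref{prod}) and (\ref{y}) give
$$
(1-x_k)m_{k-1}\ge(2C)^{-1}2^{-(1-s)k}.
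$$
So the extra cells remove measure at most $e_k2^{-k}\le y_k(1-x_k)m_{k-1}$. This proves (\ref{ind}).

All the compact sets $S'_k$ are therefore non-empty, and they have a common point $\xi\in S$. This point lies in some interval $U$ of the cover. For large $k$, every cell of level $k$ containing $\xi$ lies in $U$, hence in an extra cell, and so it has been deleted. This contradiction shows that $\dim S\ge s$. Thus $\dim S\ge1-\gamma$.

Now fix an integer $h\ge2$. For $j\ge0$ let $D_j$ be the union of the cells of level $j+h$ that meet an interval
$$
|x-a/q|<2^{-h}q^{-2},\qquad a\in\mathbb{Z},\ q\in\mathbb{N},\quad 2^j\le q^2<2^{j+1}.
$$
Distinct centres $a/q$ are more than $2^{-j-1}$ apart, and the radii are at most $2^{-j-h}$. So a cell of level $j$ is affected by at most three centres, and each centre accounts for at most three cells of level $j+h$. Thus $D_j$ is a dangerous set of depth $h$ and density $9\cdot2^{-h}$. Adding all the $D_j$ to our family increases each $x_k$ by at most $9\cdot2^{-(1-\sigma)h}$, and every point that then remains is badly approximable. Apply the first part of the proof to the enlarged family and let $h\to\infty$. Lemma 1 follows.

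\medskip
{\bf 3.}\,\,\, We now prove Theorem 1. The conditions for $b=4$ follow from those for $b=2$, so we omit this base. Put
$$
d_2=6,\qquad d_b=\lfloor6\log_2b\rfloor-2\quad(b\ge3),\qquad l=l(b,n)=\lceil n\log_2b\rceil .
$$
Let $D(b,n)$ be the union of the cells of level $l+d_b$ that meet the open set $\{x:\|b^nx\|<b^{-6}\}$.

We claim that a cell $Q=[u,v]$ of level $l$ contains at most two of these cells. For $b=2$ they are the first and the last cell of level $n+6$ in $Q$. Let $b\ge3$. The open set consists of intervals of length $w=2b^{-n-6}$, repeated with period $P=b^{-n}$, and
$$
v-u\le P,\qquad w\le2^{-l-d_b}.
$$
At most two of these intervals meet $Q$. A single interval meets at most two cells of level $l+d_b$. Suppose that two intervals $(z,z+w)$ and $(z+P,z+P+w)$ meet $Q$. Then $z<v-P\le u$ and $z+P+w>u+P\ge v$. Their parts inside $Q$ lie in $[u,u+w)$ and $(v-w,v]$, so they meet only the first and the last cell. The claim is proved.

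Thus $D(b,n)$ is a dangerous set of depth $d_b$ and density $2^{1-d_b}$. Each base gives at most one such set of a given level. Define $\sigma$ by $2^{-\sigma}=0.85$. Then
$$
x_k\le\sum_{b\ne4}1.7^{\,1-d_b}.
$$
Here $d_2=6$ and $d_3=7$. For $b\ge5$ we use $d_b>6\log_2b-3$ and $6\log_21.7>9/2$. We get
$$
x_k\le1.7^{-5}+1.7^{-6}+1.7^4\left(5^{-9/2}+\int_5^\infty t^{-9/2}\,dt\right)
<0.0705+0.0415+0.0146<0.127 .
$$
This is less than $1-2^{-\sigma}=0.15$. By Lemma 1, the badly approximable numbers satisfying $\|b^n\xi\|\ge b^{-6}$ for all $b,n$ form a set of dimension at least $1+\log_20.873>4/5$. They are irrational, so all the inequalities are strict. This proves Theorem 1.

\medskip
{\bf 4.}\,\,\, For Theorem 2 the dangerous sets must be chosen with less waste. Let $\kappa$ be small. For $b\in\mathcal B$ and $n\ge1$ put
$$
O(b,n)=\bigcup_{a\in\mathbb{Z},\ b\nmid a}\left(\frac{a-\kappa b^{-c}}{b^n},\ \frac{a+\kappa b^{-c}}{b^n}\right).
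$$
This set has period $b^{1-n}$, and its relative measure in a period is
$$
p_b=2\kappa b^{-c}(1-1/b).
$$
The conditions imposed by a base $b^j$ follow from those imposed by $b$. The conditions with $n=0$ follow from the one with $b=2$. Finally, an interval with $b\mid a$ is contained in the interval with the same centre and exponent $n-1$. Therefore
\begin{equation}
E(c,\kappa)=[\kappa2^{-c},1-\kappa2^{-c}]\setminus\bigcup_{b\in\mathcal B}\bigcup_{n\ge1}O(b,n). \label{E}
\end{equation}

In this section we prove the lower bound in Theorem 2. Implied constants may depend on $c$. Put
$$
k=k(b,n)=\lceil\log_2(b^{n+c}\kappa^{-2})\rceil,\qquad
l=l(b,n)=\max\{0,\lfloor\log_2(\kappa b^{n-1})\rfloor\}.
$$
Let $D(b,n)$ now be the union of the cells of level $k$ that meet $O(b,n)$. It lies in the periodic set obtained from $O(b,n)$ by multiplying all radii by $1+\kappa$. If $l>0$, a cell of level $l$ is at least $1/\kappa$ periods long. If $l=0$, it consists of a whole number of periods. In both cases $D(b,n)$ is a dangerous set of density $(1+\kappa)^2p_b$ and depth $d=k-l$, where
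$$
2^d\le4b^{c+1}\kappa^{-3}.
$$
We use one more dangerous set to remove the two ends of $[0,1]$ excluded in (\ref{E}). Its level and depth are $\lceil\log_2(1/\kappa)\rceil$, and its density is $O(\kappa)$.

Take $\sigma=\sqrt\kappa$ and put
$$
w_b=(1+\kappa)^2p_b\,(4b^{c+1}\kappa^{-3})^{\sigma}.
$$
As $\kappa\to0$ we have $\kappa^{-3\sigma}\to1$, so $w_b/p_b\to1$ for each $b$. Once $(c+1)\sigma\le(c-1)/2$, we also have $w_b\ll\kappa b^{-(c+1)/2}$ uniformly in $b$. Since $c>1$, dominated convergence gives
$$
\sum_{b\in\mathcal B}w_b\ll\kappa,\qquad\sum_{b\in\mathcal B}\frac{w_b}{\log b}=A(c)\kappa+o(\kappa).
$$
Each base gives at most one set $D(b,n)$ of a given level. Hence $x_k\ll\kappa$ uniformly in $k$, and the hypothesis of Lemma 1 holds for small $\kappa$. The base $b$ gives at most $K/\log_2b$ sets of level at most $K$, and the single additional set does not affect $\gamma$. Consequently
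$$
\gamma\le\frac{1+O(\kappa)}{\log2}\sum_{b\in\mathcal B}\frac{w_b}{\log_2b}=A(c)\kappa+o(\kappa).
$$
By (\ref{E}) we have $S\subset E(c,\kappa)$. So Lemma 1 gives the lower bound for the badly approximable numbers in $E(c,\kappa)$.

\medskip
{\bf 5.}\,\,\, For the upper bound we show that the sets $O(b,n)$ overlap very little on average. Fix a non-empty finite set $\mathcal B_0\subset\mathcal B$, and let $A_0$ be the part of the series $A(c)$ with $b\in\mathcal B_0$. Implied constants may now depend on $c$ and $\mathcal B_0$.

\medskip
{\bf Lemma 2.}\,\,\,{\it Let $M=\lceil\kappa^{-1/2}\rceil$. In any cell $Q$ of any level $k$, the number of cells of level $k+M$ that meet $E(c,\kappa)$ is at most
$$
2^{M(1-A_0\kappa+o(\kappa))}.
$$
The term $o(\kappa)$, as $\kappa\to0$, is uniform in $Q$ and $k$.}
\medskip

Proof. All measures in this proof are relative to $Q$. Let $\Lambda$ be the set of numbers $\lambda=b^n$ with $b\in\mathcal B_0$ and
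$$
2^k\kappa^{-3}\le\lambda\le2^{k+M}\kappa^3 .
$$
Distinct elements of $\mathcal B$ are multiplicatively independent, so $\lambda$ determines $b$ and $n$. We write $O_\lambda=O(b,n)$. The base $b$ contributes $(1+o(1))M\log2/\log b$ elements to $\Lambda$.

Let $O'_\lambda$ be obtained from $O_\lambda$ by multiplying all radii by $1-\kappa$. A cell of level $k+M$ has length at most $\kappa^3/\lambda<\kappa^2b^{-c}/\lambda$. So if it meets $O'_\lambda$, it lies in $O_\lambda$ and misses $E(c,\kappa)$. The period of $O'_\lambda$ is $O(\kappa^3)$ times the length of $Q$. Hence
\begin{equation}
\sum_{\lambda\in\Lambda}\mes O'_\lambda=(A_0+o(1))\,\kappa M\log2 . \label{first}
\end{equation}
We shall prove that
\begin{equation}
\sum_{\lambda,\lambda'\in\Lambda,\ \lambda<\lambda'}\mes(O_\lambda\cap O_{\lambda'})=o(\kappa M). \label{second}
\end{equation}

Fix a large integer $T$, and let $\kappa$ be small in terms of $T$. For a pair $\lambda<\lambda'$ put $t=\lambda'/\lambda$. If the intervals with centres $a/\lambda$ and $a'/\lambda'$ intersect, then
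\begin{equation}
|at-a'|<2\kappa t. \label{meet}
\end{equation}
Only $O(\lambda2^{-k})$ values of $a$ give intervals meeting $Q$. Each of them admits at most $4\kappa t+1$ values of $a'$, and each intersection has length at most $2\kappa/\lambda'$. Thus
\begin{equation}
\mes(O_\lambda\cap O_{\lambda'})\ll\kappa^2+\kappa/t. \label{pair}
\end{equation}
For fixed $\lambda$ the ratios $t$ lie in finitely many geometric progressions. So $\sum1/t\ll1$ and $\sum_{t>T}1/t\ll1/T$. By (\ref{pair}), the pairs with $t>T$ contribute $O(\kappa^2M^2+\kappa M/T)$ to the sum in (\ref{second}). The pairs with $t\le T$ fall into three cases.

In the {\it first case} $\lambda$ and $\lambda'$ are powers of the same base $b$. Then $at$ is a multiple of $b$ and $a'$ is not. So (\ref{meet}) is impossible, and these pairs contribute nothing.

In the {\it second case} the bases differ and $\|jt\|\ge4\kappa T$ for all integers $1\le j\le T$. Then any two values of $a$ for which (\ref{meet}) is solvable differ by more than $T$. Since $\lambda2^{-k}\ge T$, only $O(\lambda2^{-k}/T)$ such values matter, and each admits one value of $a'$. Hence $\mes(O_\lambda\cap O_{\lambda'})\ll\kappa/(Tt)$. These pairs contribute $O(\kappa M/T)$.

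In the {\it third case} the bases $b,b'$ differ and $t$ is within $4\kappa T$ of a fraction with denominator at most $T$. There are $O(T^3)$ possible fractions. Fix $b,b'$ and the fraction. If two distinct pairs $(b^n,b'^{\,n'})$ and $(b^m,b'^{\,m'})$ correspond to these data, then
$$
|(n'-m')\log b'-(n-m)\log b|\le8\kappa T .
$$
As $\log b'/\log b$ is irrational, this forces $|n'-m'|\ge G$, where $G$ depends only on $\kappa,T,\mathcal B_0$ and tends to infinity as $\kappa\to0$. The exponent $n'$ runs over an interval of length $O(M)$. So the third case contains $O(T^3(1+M/G))=o(M)$ pairs. By (\ref{pair}) they contribute $o(\kappa M)$.

All these estimates are uniform in $Q$, and $\kappa M\to0$. Letting first $\kappa\to0$ and then $T\to\infty$, we obtain (\ref{second}).

By (\ref{first}), (\ref{second}) and inclusion--exclusion, the union of the sets $O'_\lambda$ has relative measure at least $(A_0-o(1))\kappa M\log2$. The number of cells in question is therefore at most
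$$
2^M\bigl(1-(A_0-o(1))\kappa M\log2\bigr)\le2^{M(1-A_0\kappa+o(\kappa))},
$$
which proves Lemma 2.

\medskip
Applying Lemma 2 at the levels $0,M,2M,\dots$, we see that the upper box dimension of $E(c,\kappa)$ is at most $1-A_0\kappa+o(\kappa)$. We can take $A_0$ arbitrarily close to $A(c)$. Together with Section 4 this proves Theorem 2.

\medskip
{\bf 6.}\,\,\, It remains to prove Theorem 3. The case $c>1$ follows from Theorem 2. By Dirichlet's theorem, every $\xi$ satisfies $\|b\xi\|<1/b$ for infinitely many $b$. So $E(c)$ is empty for $c<1$.

For $c=1$ we use the following case of the higher rank slicing theorem of Corso and Shmerkin \cite{CS}.

{\it Let $b_1,\dots,b_r\ge2$ be pairwise multiplicatively independent integers. Let $K_i\subset\mathbb{R}/\mathbb{Z}$ be a closed set which is mapped into itself by $x\mapsto b_ix$. Then}
\begin{equation}
\dim(K_1\cap\dots\cap K_r)\le\max\Bigl\{0,\ 1-\sum_{i=1}^r(1-\dim K_i)\Bigr\}. \label{CS}
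\end{equation}

Fix $0<\kappa<1$. For $b\in\mathcal B$ with $b\ge2/\kappa$ put
$$
K(b)=\{x\in\mathbb{R}/\mathbb{Z}:\ \|b^nx\|\ge\kappa/b\ \text{ for all } n\ge0\}.
$$
This set is closed and is mapped into itself by $x\mapsto bx$. The expansions of its points in base $b^2$ omit the digits $0,1,\dots,\lfloor\kappa b\rfloor-1$, and there are at least $\kappa b/2$ of these digits. Hence
$$
\dim K(b)\le\frac{\log(b^2-\kappa b/2)}{\log b^2}\le1-\frac{\kappa}{4b\log b}.
$$
The reciprocals of the perfect powers have a finite sum, so $\sum_{b\in\mathcal B}1/(b\log b)$ diverges. We can therefore choose finitely many bases for which the sum in (\ref{CS}) exceeds $1$. Modulo one, the set $E(1,\kappa)$ lies in every $K(b)$, so its dimension is $0$. The set $E(1)$ is a countable union of such sets, and Theorem 3 is proved.

\end{document}
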